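\documentclass[journal,a4paper]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{COG: Optimal Codes for Private\\ Gradient-Type Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many workers a linear scheme needs to compute
$g(X_1)+\dots+g(X_K)$, for a polynomial $g$ of degree $d$ over a large field,
when any $T$ workers may collude. For general $d$ the answer was known only for
$T=1$. We place the inputs on the same cycle of roots of unity as the workers. The
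resulting code, called COG, uses $(d-1)K+d(T-1)+2$ workers, which is $K-1$ fewer
than Lagrange coded computing. We prove a matching converse. The converse also
gives the optimum with stragglers, and with several evaluations per worker.
\end{abstract}

\section{Introduction}

A main node holds inputs $X_1,\dots,X_K$ and needs the sum
\begin{equation}\label{eq:goal}
  g(X_1)+\dots+g(X_K),
\end{equation}
where $g$ is a polynomial map of degree $d\ge2$. It sends coded inputs to $N$
workers, who apply $g$ and return the results. No $T$ workers together may learn
anything about the inputs. We ask for the smallest possible $N$.

This task is called \emph{private gradient-type computation}~\cite{harmonic},
since the gradient of a loss summed over $K$ blocks of data has the
form~\eqref{eq:goal}. It is the step that is outsourced in coded private
learning~\cite{codedprivateml}.

For $T=1$, Yu and Avestimehr~\cite{harmonic} showed that Harmonic Coding, with
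$(d-1)K+2$ workers, is optimal among linear schemes. For $T\ge2$ and general
$g$, the best scheme we know of is Lagrange coded computing (LCC)~\cite{lcc},
with $d(K+T-1)+1$ workers. LCC recovers every $g(X_k)$ separately. To our
knowledge it has remained open how much can be saved by asking only for the sum,
once workers collude or straggle.

\emph{Contributions:}
1) We define $d$-fold cyclic-addition tables and show that each one gives a
private scheme whose decoder needs no interpolation.
2) We give an explicit family of such tables, the \textbf{c}yclic
\textbf{o}ptimal \textbf{g}radient codes (COG).
3) We prove a matching lower bound for all linear schemes. Suppose that $S$
workers may straggle and that each worker evaluates $g$ at most $L$ times, where
$L$ divides $K$. Then, over every sufficiently large field and under a mild
condition on its characteristic, the minimum number of workers is
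\begin{equation}\label{eq:main}
N^\star=
\begin{cases}
(d-1)K/L+d(T-1)+2, & S=0,\\[2pt]
dK/L+d(T-1)+1+S, & S\ge1.
\end{cases}
\end{equation}
For $L=1$, the saving over LCC is therefore exactly $K-1$ workers, and tolerating
a single straggler removes all of it.

\emph{Related Work:}
The construction is stated in the language of the cyclic-addition degree tables
(CATs) of Hofmeister, Bitar and Wachter-Zeh~\cite{cat}. From them we take the
idea of evaluating at $q$th roots of unity so that degrees matter only modulo
$q$. Their paper and the later work~\cite{grid,byrne} concern products
of two matrices. For bilinear $g$, the count $K+2T$ was reached by Mital, Ling
and G\"und\"uz~\cite{dft}, who also decode by summing over roots of unity.
Makkonen~\cite{makkonen} reached it with a Reed--Solomon parity check. Storing
inputs as values of a polynomial is packed secret sharing~\cite{fy}. Schemes
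with several evaluations per worker are studied in~\cite{glcc}.

The converse combines four known tools. These are the passage to a multilinear
map~\cite{lcc,harmonic}, the choice of keys that vanish on different sets of
workers~\cite{biw}, an erasure argument of the kind used for inner products
in~\cite{yma}, and Kneser's theorem for codes, due to Mirandola and
Z\'emor~\cite{mz}. A form of the last tool for several factors is the splitting
theorem of Lovitz and Petrov~\cite{lp}.

\emph{Notation:}
$\F$ is a finite field, $\Z_q$ is the group of residues modulo $q$, and
$[K]=\{1,\dots,K\}$. A \emph{code} is a subspace $C\subseteq\F^{\Delta}$ for a
finite set $\Delta$ of coordinates, and $C|_{\Delta'}$ is its restriction to
$\Delta'\subseteq\Delta$. A code has \emph{full support} if no coordinate is
zero in all of its words. It is \emph{decomposable} if
$C=C|_{\Delta_1}\oplus C|_{\Delta_2}$ for a partition of $\Delta$ into two
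nonempty sets. The product $C*C'$ is the span of the coordinatewise products of
words of $C$ and $C'$.

\section{Motivating Example: $K=T=2$, $d=3$}\label{sec:example}

Let $g$ be any polynomial map of degree three over $\F_{11}$. The main node
wants $g(X_1)+g(X_2)$, and any two workers may collude. LCC takes ten workers.
We use nine.

\emph{Encoding:} The main node draws independent uniform keys $Z_1,Z_2$ and
forms
\begin{align*}
F(x)&=(2-x)X_1+(x-1)X_2\\
    &\qquad+(x-1)(x-2)(Z_1+xZ_2)\\
    &=F_0+F_1x+F_2x^2+F_3x^3 .
\end{align*}
The element $\omega=2$ has order $q=10$. The inputs sit at two of the tenth
roots of unity, since $F(\omega^0)=X_1$ and $F(\omega^1)=X_2$. Eight workers
receive the values $F(\omega^2),\dots,F(\omega^9)$ at the other roots. The ninth
worker receives $F_0=F(0)$.

\emph{Decoding:} Every degree in $g(F(x))$ is a sum of three elements of
$\{0,1,2,3\}$. Table~\ref{tab:example} lists these sums. The residue $0$ arises
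only as $0+0+0$, and its coefficient is $g(F_0)$. Summing over all tenth roots
of unity cancels every other residue, so
\[
\sum_{i=0}^{9}g(F(\omega^i))=10\,g(F_0).
\]
The terms $i=0,1$ form the desired sum, and all other terms are responses. Since
$10=-1$ in $\F_{11}$, the value $g(X_1)+g(X_2)$ is minus the sum of the nine
responses.

\begin{table}[h]
\centering
\begin{tabular}{c|ccccccc}
 &0&1&2&3&4&5&6\\ \hline
0&\textbf{0}&1&2&3&4&5&6\\
1&1&2&3&4&5&6&7\\
2&2&3&4&5&6&7&8\\
3&3&4&5&6&7&8&9
\end{tabular}
\caption{The threefold table modulo $10$. Columns are indexed by the sum of two
degrees and rows by the third degree.}
\label{tab:example}
\end{table}

\emph{Privacy:} Take two workers with evaluation points
$\rho_1,\rho_2\notin\{1,2\}$. The keys enter their shares through the matrix
with rows $(\rho_i-1)(\rho_i-2)\cdot(1,\rho_i)$. This is a Vandermonde matrix
with nonzero row scalings. The two shares are therefore uniform, whatever the
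inputs are.

\emph{Field Size:} The same scheme works in any field with an element of order
$10$, with the weight $10$ read in that field.

\emph{Challenges:} Nine values do not determine the polynomial $g(F(x))$ of
degree nine. A single linear relation among its values has to produce the sum,
and this relation must give both inputs the \emph{same} weight. Unequal weights
cannot in general be absorbed by scaling the inputs, because $g$ need not be
homogeneous. Roots of unity supply equal weights, provided that nothing else
lands on the residue $0$. With $q=9$, the entry $3+3+3$ would wrap around to $0$
and spoil the relation.

\section{Problem Setting}

\subsection{Private Gradient-Type Computation}

Let $V$ and $U$ be finite-dimensional vector spaces over $\F$, and let
$g\colon V\to U$ be a polynomial map of degree $d\ge2$. Throughout, $K,T,L\ge1$
and $S\ge0$. We use the model of~\cite{harmonic}, extended to collusion,
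stragglers and several evaluations per worker.

\begin{definition}[Linear Scheme]\label{def:scheme}
The main node draws any number of independent uniform keys $Z_1,Z_2,\ldots\in V$.
Each of the $N$ workers receives at most $L$ \emph{shares} of the form
\[
\widetilde X_\nu=\sum_{k}a_{\nu k}X_k+\sum_{t}b_{\nu t}Z_t,
\qquad a_{\nu k},b_{\nu t}\in\F,
\]
and returns $g(\widetilde X_\nu)$ for each of them. We require the following.
\begin{enumerate}
\item[I)] \emph{Privacy.} For any set of at most $T$ workers, the joint
distribution of their shares does not depend on $X_1,\dots,X_K$.
\item[II)] \emph{Decodability.} For any set of at most $S$ workers, some affine
function of the responses of the other workers equals~\eqref{eq:goal} for all
inputs and keys.
\end{enumerate}
The smallest $N$ for which such a scheme exists is denoted by $N^\star$.
\end{definition}

The scheme may be tailored to $g$. Our constructions work for all $g$ of degree
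at most $d$ at once. A lower bound in terms of $d$ needs some assumption on $g$,
because $x\mapsto x^p$ is additive in characteristic $p$, cf.~\cite{harmonic}.

\begin{definition}\label{def:regular}
The map $g$ is \emph{regular} if it contains a monomial of degree $d$ in which
every exponent is smaller than the characteristic of $\F$.
\end{definition}

This covers both cases treated in~\cite{harmonic}: multilinear $g$, and
characteristic larger than $d$.

\subsection{Lagrange Coded Computing}

\begin{construction}[LCC~\cite{lcc}]\label{con:lcc}
Fix distinct $\beta_1,\dots,\beta_K,\alpha_1,\dots,\alpha_N\in\F$. Draw $F(x)$
uniformly among the polynomials over $V$ of degree less than $K+T$ that satisfy
$F(\beta_k)=X_k$ for all $k$. Send $F(\alpha_i)$ to worker $i$.
\end{construction}

A polynomial of degree less than $K+T$ takes arbitrary values at any $K+T$
points, so any $T$ shares are uniform. The polynomial $g(F(x))$ has degree at
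most $d(K+T-1)$. Hence $N=d(K+T-1)+1+S$ workers suffice to interpolate it and
read off each $g(X_k)$.

\section{$d$-Fold Cyclic-Addition Tables}

A CAT~\cite{cat} records the degrees in a product of two polynomials. Our table
records the degrees in a product of $d$ factors, and only one residue class has
to be kept free of interference.

\begin{definition}[$d$-Fold Table]\label{def:table}
Let $\omega\in\F$ have order $q$ and let $E\subseteq\Z_q$. Define vectors in
$\F^E$ by $\mathbf v_i=(\omega^{ie})_{e\in E}$ for $0\le i<q$, and let
$\mathbf v_\ast$ be the unit vector at $e=0$. The pair $(q,E)$ is a
\emph{$d$-fold cyclic-addition table} for $K$ and $T$ if:
\begin{enumerate}
\item[I)] $0\in E$ and $|E|=K+T$;
\item[II)] $e_1+\dots+e_d=0$ in $\Z_q$ with $e_1,\dots,e_d\in E$ implies
$e_1=\dots=e_d=0$;
\item[III)] $\mathbf v_0,\dots,\mathbf v_{K-1}$ together with any $T$ of
$\mathbf v_K,\dots,\mathbf v_{q-1},\mathbf v_\ast$ form a basis of $\F^E$.
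\end{enumerate}
\end{definition}

In the associated scheme, the main node draws
$F(x)=\sum_{e\in E}F_ex^e$ uniformly subject to $F(\omega^{k-1})=X_k$ for
$k\in[K]$. The shares are $F(\omega^K),\dots,F(\omega^{q-1})$ and $F_0$, one per
worker. Condition II) gives decodability and condition III) gives privacy.

\begin{theorem}\label{thm:table}
A $d$-fold cyclic-addition table $(q,E)$ yields a linear scheme with $L=1$,
$S=0$ and $N=q-K+1$ for every $g$ of degree at most $d$. The decoder is
\begin{equation}\label{eq:decoder}
\sum_{k=1}^{K}g(X_k)=q\,g(F_0)-\sum_{i=K}^{q-1}g(F(\omega^i)).
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:table}. Section~\ref{sec:example} is the case
$q=10$, $E=\{0,1,2,3\}$.

\section{A Family of Tables}

We choose the degrees so that their $d$-fold sums fill $\Z_q$ and stop just
before returning to $0$.

\begin{construction}[COG]\label{con:cog}
Let $q=d(K+T-1)+1$ and $E=\{0,1,\dots,K+T-1\}$.
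\end{construction}

\begin{theorem}\label{thm:cog}
If $q$ divides $|\F|-1$, then Construction~\ref{con:cog} is a $d$-fold
cyclic-addition table. Its scheme uses
\[
N_{\mathrm{COG}}=(d-1)K+d(T-1)+2
\]
workers.
\end{theorem}

The proof is in Appendix~\ref{app:cog}. For $T=1$ the count is that of Harmonic
Coding, and for $d=2$ it is $K+2T$.

COG can be used in fields with as few as $q+1=N+K$ elements. If the field is
large, the divisibility condition can be dropped, though the evaluation points
are then no longer explicit. The following is proven in
Appendix~\ref{app:fields}.

\begin{proposition}\label{prop:fields}
For all $d,K,T$ there is a number $Q$ with the following property. Over every
finite field with at least $Q$ elements, there is a linear scheme with $L=1$,
$S=0$ and $N=N_{\mathrm{COG}}$ that works for every $g$ of degree at most $d$.
\end{proposition}

\begin{remark}\label{rem:groups}
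For $L>1$, split the inputs into $L$ groups of size $\lceil K/L\rceil$. Run one
copy of COG (if $S=0$) or of LCC (if $S\ge1$) per group, on the same workers and
with independent keys. Short groups are padded with zeros, and the decoder
subtracts the known multiple of $g(0)$. All copies use the same decoding
weights, so each worker may return just the sum of its $L$ results.
\end{remark}

\section{A Matching Converse}\label{sec:converse}

We show that after any $M$ workers are set aside, the others must still perform
a fixed amount of work, where
\[
M=d(T-1)+1+\max\{S,1\}.
\]

\begin{theorem}\label{thm:converse}
Let $g$ be regular. Every linear scheme has $N>M$. Moreover, any $N-M$ workers
together hold at least $(d-1)K$ shares if $S=0$, and at least $dK$ shares if
$S\ge1$.
\end{theorem}

The proof is in Appendix~\ref{app:converse}. It first turns a scheme into a
linear relation on the product of $d$ codes. It then bounds the dimension of
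that product from below by the following result.

\begin{lemma}[Kneser's Theorem for Codes~\cite{mz}]\label{lem:kneser}
Let $C$ and $C'$ be codes of full support over any field. If $C*C'$ is not
decomposable, then $\dim(C*C')\ge\dim C+\dim C'-1$.
\end{lemma}

If $C$ decomposes along a partition of the coordinates, then $C*C'$ decomposes
along the same partition. Induction therefore extends the lemma to $m$ codes of
full support: if $C_1*\dots*C_m$ is not decomposable, then
\begin{equation}\label{eq:kneser}
\dim(C_1*\dots*C_m)\ge1+\sum_{j=1}^{m}(\dim C_j-1).
\end{equation}

Combining the two directions settles the problem.

\begin{corollary}\label{cor:main}
Let $g$ be regular and let $|\F|$ be sufficiently large in terms of $d,K,T,S$.
Put $c=d-1$ if $S=0$ and $c=d$ if $S\ge1$. Then
\[
M+\lceil cK/L\rceil\;\le\;N^\star\;\le\;M+c\lceil K/L\rceil .
\]
The two bounds differ by less than $d$. If $L$ divides $K$, and in particular if
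$L=1$, they coincide and $N^\star$ is given by~\eqref{eq:main}.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:converse} gives $(N-M)L\ge cK$. The upper bound follows from
Remark~\ref{rem:groups}, using Proposition~\ref{prop:fields} if $S=0$ and
Construction~\ref{con:lcc} if $S\ge1$.
\end{proof}

The counting step of the converse also has a geometric form, which we record as
a by-product. A finite set $\Gamma$ in projective space satisfies the
Cayley--Bacharach condition $CB(r)$ if every form of degree $r$ that vanishes at
all but one point of $\Gamma$ vanishes on $\Gamma$. Levinson and
Ullery~\cite{lu} conjectured the following statement and proved it for small $r$
or small $m$. We have not seen its deduction from~\eqref{eq:kneser} elsewhere.
The proof is in Appendix~\ref{app:cb} and does not use the tables.

\begin{corollary}\label{cor:cb}
Let $r\ge1$. If $\Gamma$ satisfies $CB(r)$ and $|\Gamma|\le(m+1)r+1$, then
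$\Gamma$ lies in a union of positive-dimensional linear spaces whose dimensions
sum to at most $m$.
\end{corollary}

\section{Numerical Comparison}

Table~\ref{tab:compare} compares COG with LCC and with sharing each input
separately by Shamir's scheme~\cite{shamir}, which takes $K(dT+1)$ workers. All
rows have $T\ge2$ and $d\ge3$, so neither Harmonic Coding nor the bilinear
schemes~\cite{dft,makkonen} apply.

\begin{table}[h]
\centering
\begin{tabular}{ccc|ccc|c}
$d$&$K$&$T$&Shamir&LCC&COG&Field for COG\\ \hline
3&2&2&14&10&\textbf{9}&$\F_{11}$\\
3&10&2&70&34&\textbf{25}&$\F_{103}$\\
3&50&5&800&163&\textbf{114}&$\F_{653}$\\
4&20&3&260&89&\textbf{70}&$\F_{179}$\\
5&20&3&320&111&\textbf{92}&$\F_{223}$
\end{tabular}
\caption{Numbers of workers for $L=1$ and $S=0$. By Theorem~\ref{thm:converse},
the COG column is optimal for every regular $g$.}
\label{tab:compare}
\end{table}

For fixed $d$ and $T$, the fraction of workers saved over LCC tends to $1/d$ as
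$K$ grows. The least-squares gradient with private data and private weights is
cubic, so there the saving approaches one third.

\section{Conclusion}

Placing the inputs and the workers on one cycle of roots of unity gives an
optimal linear scheme for private gradient-type computation at every collusion
level. With one or more stragglers, LCC is already optimal, even when only the
sum is wanted. Our converse concerns the linear schemes of
Definition~\ref{def:scheme}. It leaves open the optimum over small fields, for
maps $g$ that are not regular, and for workers that apply functions other than
$g$ to their shares.

\appendix

\subsection{Proof of Theorem~\ref{thm:table}}\label{app:table}

\begin{proof}
By III), the $K$ conditions $F(\omega^{k-1})=X_k$ are independent. Their
solutions are a fixed linear function of the inputs plus a linear function of
$T$ free elements of $V$. Taking these elements as the keys gives shares of the
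form in Definition~\ref{def:scheme}. There are $q-K+1$ shares, and
$q-K+1>T$ by I).

\emph{Privacy:} Fix $T$ workers. By III), the map that sends the coefficients
$(F_e)_{e\in E}$ to the $K$ inputs and these $T$ shares is a bijection of
$V^{K+T}$. Given the inputs, the $T$ shares are therefore uniform. Smaller sets
of workers are contained in a set of size $T$.

\emph{Decodability:} Expanding a monomial of $g$ of degree $j\le d$ at $F(x)$
gives terms of degree $e_1+\dots+e_j$ in $x$, with $e_1,\dots,e_j\in E$. Since
$0\in E$, condition II) also applies to sums of $j$ elements. Hence the terms of
$g(F(x))$ whose degree is $0$ modulo $q$ are exactly those built from $F_0$
alone, and they add up to $g(F_0)$. The sum $\sum_{i=0}^{q-1}\omega^{ie}$ equals
$q$ if $e=0$ in $\Z_q$ and equals $0$ otherwise. Thus
\[
\sum_{i=0}^{q-1}g(F(\omega^i))=q\,g(F_0).
\]
The terms with $i<K$ are $g(X_1),\dots,g(X_K)$, which
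gives~\eqref{eq:decoder}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cog}}\label{app:cog}

\begin{proof}
Since $q$ divides $|\F|-1$, there is an element $\omega$ of order $q$.

\emph{I):} This holds because $K+T-1<q$.

\emph{II):} A sum of $d$ elements of $\{0,\dots,K+T-1\}$ is an integer between
$0$ and $q-1$. It is divisible by $q$ only if every summand is $0$.

\emph{III):} All the vectors have the form $(1,\rho,\dots,\rho^{K+T-1})$, with
$\rho=\omega^i$ for $\mathbf v_i$ and $\rho=0$ for $\mathbf v_\ast$. These $q+1$
values of $\rho$ are distinct, so any $K+T$ of the vectors form an invertible
Vandermonde matrix.

Finally, $q-K+1=(d-1)K+d(T-1)+2$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:fields}}\label{app:fields}

\begin{proof}
Let $N=N_{\mathrm{COG}}$, so that $N>K$ and $N+K=d(K+T-1)+2$. We use the
encoding of Construction~\ref{con:lcc}, which is private. Let $P(x)$ be the
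monic polynomial whose roots are the $N+K$ points $\beta_k$ and $\alpha_i$.

The polynomial $H(x)=g(F(x))$ has degree at most $N+K-2$. The coefficient of
$x^{N+K-1}$ in its Lagrange interpolation at the roots of $P$ is therefore zero:
\[
\sum_{k=1}^{K}\frac{g(X_k)}{P'(\beta_k)}
+\sum_{i=1}^{N}\frac{H(\alpha_i)}{P'(\alpha_i)}=0 .
\]
So it suffices to find distinct points with
$P'(\beta_1)=\dots=P'(\beta_K)$.

Fix distinct $\beta_1,\dots,\beta_K,\alpha_{K+1},\dots,\alpha_N\in\F$. For
$k\in[K]$ put $\alpha_k=\beta_k-\varepsilon t_k$, with unknowns
$\varepsilon,t_1,\dots,t_K$. Then $P'(\beta_k)=\varepsilon f_k$, where
\begin{align*}
f_k&=u_k\,t_k\prod_{l\in[K],\,l\ne k}(\beta_k-\beta_l+\varepsilon t_l),\\
u_k&=\prod_{l\in[K],\,l\ne k}(\beta_k-\beta_l)\prod_{i>K}(\beta_k-\alpha_i)\ne0 .
\end{align*}
Consider the system $f_1=\dots=f_K=1$. At $\varepsilon=0$, each $f_k$ is a
nonzero multiple of $t_k$. Hence the system has an $\F$-rational solution $y$
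with $\varepsilon=0$, and its Jacobian with respect to $t_1,\dots,t_K$ is
invertible at $y$.

It follows that, over the algebraic closure, exactly one irreducible component
$Y$ of the solution set passes through $y$. This component is a curve on which
$\varepsilon$ is not constant. It is fixed by the Galois group, so it is defined
over $\F$. By B\'ezout's inequality its degree is at most $(2K-1)^K$.

We use the Lang--Weil estimate~\cite{lw}: an absolutely irreducible curve over
$\F$ has $|\F|+O(\sqrt{|\F|})$ rational points, with a constant that depends
only on its degree and on the dimension of the ambient space.

It remains to discard the points of $Y$ at which two roots of $P$ coincide. The
difference $\beta_k-\alpha_k=\varepsilon t_k$ does not vanish identically on
$Y$, because $f_k=1$ forces $t_k\ne0$. Every other difference of two roots is
nonzero at $y$. Each difference is a polynomial of degree at most two, so by
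B\'ezout's inequality the number of discarded points is bounded in terms of $K$
and $N$. For large $|\F|$ a rational point remains. At that point
$P'(\beta_k)=\varepsilon$ for all $k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:converse}}\label{app:converse}

We first state two lemmas, which are proven in
Appendices~\ref{app:scalar} and~\ref{app:count}.

Let $\Omega$ be the index set of all shares of the scheme. Encoding scalar
inputs $x_k\in\F$ and scalar keys $z_t\in\F$ defines a code
$C\subseteq\F^{[K]\sqcup\Omega}$, whose words are
\[
\Bigl((x_k)_{k\in[K]},\ \bigl(\textstyle\sum_k a_{\nu k}x_k
+\sum_t b_{\nu t}z_t\bigr)_{\nu\in\Omega}\Bigr).
\]
We call the coordinates in $[K]$ \emph{inputs} and the others \emph{shares}.

\begin{lemma}\label{lem:scalar}
Let $g$ be regular.
\begin{enumerate}
\item[a)] For every $x\in\F^K$ and every set of at most $T$ workers, some word of
$C$ has inputs $x$ and vanishes on the shares of these workers.
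\item[b)] For every set of at most $S$ workers there is $\lambda\in\F^\Omega$
that vanishes on their shares and satisfies
\begin{equation}\label{eq:relation}
\sum_{\nu\in\Omega}\lambda_\nu\prod_{j=1}^{d}c^{(j)}_\nu
=\sum_{k=1}^{K}\prod_{j=1}^{d}c^{(j)}_k
\end{equation}
for all $c^{(1)},\dots,c^{(d)}\in C$.
\end{enumerate}
\end{lemma}

Let $\Omega'$ be any set of shares. Call a code in $\F^{[K]\sqcup\Omega'}$
\emph{complete} if its restriction to $[K]$ is $\F^K$. Call it \emph{masked} if
it is complete and, for every $x\in\F^K$ and $\nu\in\Omega'$, it has a word with
inputs $x$ that vanishes at $\nu$.

\begin{lemma}\label{lem:count}
Let $D_1,\dots,D_m\subseteq\F^{[K]\sqcup\Omega'}$ be complete codes and let
$D=D_1*\dots*D_m$.
\begin{enumerate}
\item[a)] Suppose that $m\ge2$, that $D_3,\dots,D_m$ are masked, and that $D$
contains no unit vector at an input. Then $|\Omega'|\ge(m-1)K$.
\item[b)] Suppose that $D_2,\dots,D_m$ are masked, and that no nonzero word of
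$D$ vanishes on $\Omega'$. Then $|\Omega'|\ge mK$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Let $\cR$ be any set of $\min\{N,M\}$ workers, and let $\Omega'$ be the set of
shares of the other workers. We show that $|\Omega'|\ge(d-1)K$ if $S=0$ and that
$|\Omega'|\ge dK$ if $S\ge1$. In particular $\Omega'$ is nonempty, so $N>M$.

We have $M=\max\{S-1,0\}+2T+(d-2)(T-1)$. So we can partition $\cR$ into possibly
empty sets $\cR_0,\cR_1,\dots,\cR_d$ with
\begin{gather*}
|\cR_0|\le\max\{S-1,0\},\qquad |\cR_1|,|\cR_2|\le T,\\
|\cR_j|\le T-1\quad\text{for }j\ge3 .
\end{gather*}
For $j\in[d]$, take the words of $C$ that vanish on the shares of $\cR_j$, and
let $C_j$ be their restriction to $[K]\sqcup\Omega'$. By
Lemma~\ref{lem:scalar}a), every $C_j$ is complete. For $j\ge3$ the code $C_j$ is
masked, since the lemma also applies to $\cR_j$ together with one more worker.

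Apply Lemma~\ref{lem:scalar}b) to any set of at most $S$ workers that contains
$\cR_0$, and choose $c^{(j)}$ to vanish on the shares of $\cR_j$. Then all shares
of $\cR$ drop out of~\eqref{eq:relation}. By linearity,
\begin{equation}\label{eq:short}
\sum_{\nu\in\Omega'}\lambda_\nu c_\nu y_\nu=\sum_{k=1}^{K}c_ky_k
\end{equation}
for all $c\in C_1$ and $y\in C_2*\dots*C_d$.

\emph{Case $S=0$:} By~\eqref{eq:short}, if a word of $C_1*\dots*C_d$ vanishes on
$\Omega'$, then its inputs sum to zero. So this code contains no unit vector at
an input. Lemma~\ref{lem:count}a) with $m=d$ gives $|\Omega'|\ge(d-1)K$.

\emph{Case $S\ge1$:} Choose a $K$-dimensional complete subcode
$C_1'\subseteq C_1$. A product of complete codes is complete, so the inputs of
$y$ in~\eqref{eq:short} are arbitrary. Hence a word of $C_1'$ that vanishes on
$\Omega'$ has zero inputs, and is zero. Thus $C_1'|_{\Omega'}$ has dimension $K$.
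There are therefore a set $I\subseteq\Omega'$ of size $K$ and a basis
$(c^{\mu})_{\mu\in I}$ of $C_1'$ such that $c^\mu$ vanishes on
$I\setminus\{\mu\}$.

Suppose that $y\in C_2*\dots*C_d$ vanishes on $\Omega'\setminus I$. Fix
$\mu\in I$. The set consisting of $\cR_0$ and the worker that holds $\mu$ has at
most $S$ elements, so~\eqref{eq:short} holds for some $\lambda$ with
$\lambda_\mu=0$. With $c=c^\mu$, every term on the left of~\eqref{eq:short} is
zero. Hence $\sum_kc^\mu_ky_k=0$ for all $\mu\in I$. The inputs of the words
$c^\mu$ form a basis of $\F^K$, so the inputs of $y$ are zero.

Lemma~\ref{lem:count}b) therefore applies to the $d-1$ codes $C_2,\dots,C_d$,
restricted to $[K]\sqcup(\Omega'\setminus I)$. It gives
$|\Omega'|-K\ge(d-1)K$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:scalar}}\label{app:scalar}

\begin{proof}
\emph{a):} Fix $v\in V\setminus\{0\}$. For zero inputs and zero keys all shares
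are zero. By privacy, the given workers also see all-zero shares with positive
probability when $X_k=x_kv$ for all $k$. Fix keys for which this happens. Apply
to the inputs, keys and shares a linear functional on $V$ that maps $v$ to $1$.
The result is the required word of $C$.

\emph{b):} Define
\[
g'(v_1,\dots,v_d)=\sum_{J\subseteq[d]}(-1)^{d-|J|}
g\Bigl(\sum_{j\in J}v_j\Bigr).
\]
After expansion, the alternating sum keeps exactly the terms that involve every
$v_j$. Monomials of $g$ of degree less than $d$ therefore contribute nothing,
and $g'$ is multilinear. A monomial of degree $d$ with exponents
$e_1,e_2,\dots$ contributes $e_1!\,e_2!\cdots$ times a sum of distinct
multilinear monomials. Different monomials of $g$ contribute different
multilinear monomials. Since $g$ is regular, $g'$ is not zero. Fix
$v_1,\dots,v_d$ with $u=g'(v_1,\dots,v_d)\ne0$, and a linear functional $\psi$ on
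$U$ with $\psi(u)=1$.

Write the decoder for the given set of stragglers as
\[
u_0+\sum_{\nu\in\Omega}\Lambda_\nu\, g(\widetilde X_\nu)=\sum_{k}g(X_k),
\]
where $u_0\in U$ and the $\Lambda_\nu\colon U\to U$ are linear maps that vanish
for the shares of the stragglers. Let $c^{(1)},\dots,c^{(d)}\in C$ and
$J\subseteq[d]$. Since the encoding is linear, there are keys for which
\[
X_k=\sum_{j\in J}c^{(j)}_kv_j,\qquad
\widetilde X_\nu=\sum_{j\in J}c^{(j)}_\nu v_j .
\]
Insert these into the decoder, multiply by $(-1)^{d-|J|}$, and sum over $J$. The
constant $u_0$ cancels, and by multilinearity of $g'$ we get
\[
\sum_{\nu\in\Omega}\Bigl(\prod_jc^{(j)}_\nu\Bigr)\Lambda_\nu u
=\sum_k\Bigl(\prod_jc^{(j)}_k\Bigr)u .
\]
Applying $\psi$ gives~\eqref{eq:relation} with
$\lambda_\nu=\psi(\Lambda_\nu u)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:count}}\label{app:count}

\begin{proof}
The code $D$ is complete. Delete the shares at which all words of $D$ vanish.
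This preserves the hypotheses, and afterwards $D$ and every $D_j$ have full
support. Partition the coordinates into blocks such that $D$ is the direct sum
of its restrictions to the blocks and no restriction is decomposable.

Consider a block $\Delta$ with $\kappa\ge1$ inputs and $n$ shares. Under either
hypothesis, $D$ contains no unit vector at an input, so
$D|_\Delta\ne\F^\Delta$. As $D$ is complete, this forces $n\ge1$.

Every $D_j|_\Delta$ has dimension at least $\kappa$, by completeness. If $D_j$ is
masked, the dimension is at least $\kappa+1$. To see this, pick a share
$\nu\in\Delta$ and a word of $D_j$ that is nonzero at $\nu$. Subtract a word with
the same inputs that vanishes at $\nu$. The difference has zero inputs and is
nonzero on $\Delta$.

Since $D|_\Delta=D_1|_\Delta*\dots*D_m|_\Delta$ is not decomposable, we may
apply~\eqref{eq:kneser}.

\emph{a):} Here
\[
\dim D|_\Delta\ge1+2(\kappa-1)+(m-2)\kappa=m\kappa-1 .
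\]
Also $\dim D|_\Delta\le\kappa+n-1$, because $D|_\Delta\ne\F^\Delta$. Hence
$n\ge(m-1)\kappa$.

\emph{b):} Here
\[
\dim D|_\Delta\ge1+(\kappa-1)+(m-1)\kappa=m\kappa .
\]
A word of $D|_\Delta$, extended by zeros, is a word of $D$, so it is determined
by its $n$ shares. Hence $n\ge m\kappa$.

Summing over the blocks that contain an input proves both claims.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:cb}}\label{app:cb}

\begin{proof}
Assume that $\Gamma$ is nonempty. Fix homogeneous coordinates for its points,
and let $C$ be the code of values of the linear forms. It has full support. Its
$r$th power $D=C*\dots*C$ is the code of values of the forms of degree $r$, so
$CB(r)$ says that $D$ contains no unit vector.

Partition $\Gamma$ into blocks $\Gamma_i$ such that $D$ is the direct sum of the
codes $D|_{\Gamma_i}$ and none of them is decomposable. Let $m_i$ be the
dimension of the linear span of $\Gamma_i$, so that
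$\dim C|_{\Gamma_i}=m_i+1$. No code $D|_{\Gamma_i}$ is the whole space, so
by~\eqref{eq:kneser},
\[
|\Gamma_i|\ge\dim D|_{\Gamma_i}+1\ge rm_i+2 .
\]
In particular $\Gamma_i$ has at least two points, so $m_i\ge1$. Summing over the
blocks gives $r\sum_im_i\le|\Gamma|-2<(m+1)r$. Hence $\sum_im_i\le m$.
\end{proof}

\end{document}
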